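# A sharp threshold for absolute continuity of perpetuities and exponential functionals of Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behme, Lindner, Reker and Rivero asked whether $\int_0^\infty e^{-\xi_{t-}}d\eta_t$ always has a density when the independent Lévy processes $\xi,\eta$ have infinite Lévy measures. We show that it does not. Under standard moment assumptions we then find the amount of small-jump activity that forces a density: the threshold is of order $\log\log(1/r)$ active dyadic scales above scale $r$. This follows from a smoothing inequality for general perpetuities $X\overset d=AX+B$. The inequality also shows that a non-degenerate $X$ has a density unless $(A,B)$ lives on a set of Hausdorff dimension zero, and it gives the sharp Hausdorff gauge.

## 1. Introduction and results

Let $\xi$ and $\eta\not\equiv0$ be independent real Lévy processes, with Gaussian variances $\sigma_\xi^2,\sigma_\eta^2$ and Lévy measures $\nu_\xi,\nu_\eta$. When it converges,
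$$V=\int_0^\infty e^{-\xi_{t-}}\,d\eta_t$$
has the stationary law of the generalised Ornstein–Uhlenbeck process. Unless both processes are deterministic, this law has no atoms [BLM, Thm 2.2], and it is either absolutely continuous or singular [AIR, Thm 1.3]. Put
$$\Sigma_\xi(r)=r^{-2}\Big(\sigma_\xi^2+\int_{|x|\le r}x^2\,\nu_\xi(dx)\Big),$$
and define $\Sigma_\eta$ likewise.

### Previous results

Lindner and Sato [LS] found singular examples in which $\xi$ and $\eta$ are scaled Poisson processes. Watanabe [W] gave related singular semi-selfdecomposable laws.

The strongest sufficient conditions for a density that I know are in [BLRR, §5.2]. They require one of the following:

- a Gaussian part, or finite variation with non-zero drift;
- an absolutely continuous part of a Lévy measure;
- regularity of a potential measure;
- a Hartman–Wintner condition on $\eta$, such as $\liminf_k\Sigma_\eta(2^{-k})/k>0$.

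That paper leaves open whether $V$ is always absolutely continuous when both Lévy measures are infinite, or when one of them is.

For general random affine maps, criteria are known with absolutely continuous multiplicative noise [PSS], and for finitely many maps under entropy and separation conditions [KK1].

### Exponential functionals

The question of [BLRR] has a negative answer in all its forms.

**Theorem 1.** There are a driftless subordinator $\xi$ and an independent symmetric pure-jump Lévy process $\eta$, both with bounded jumps and infinite Lévy measure, such that $V$ is continuous singular. One can have $\int x^p\nu_\xi(dx)=\infty$ for all $p<1$ and $\int|x|^p\nu_\eta(dx)=\infty$ for all $p<2$. There are also singular examples in which either prescribed Lévy measure is infinite and the other is finite.

To describe what does force a density, count the active scales:
$$\mathcal N_n=\sum_{k=1}^n u_k,\qquad u_k=\min\{1,\ \Sigma_\xi(2^{-k})+\Sigma_\eta(2^{-k})\}.$$
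Consider the moment condition
$$E\xi_1>0,\qquad Ee^{\theta|\xi_1|}+E|\eta_1|^\theta<\infty\ \text{ for some }\theta>0.\tag{M}$$

**Theorem 2.**

(a) If (M) holds and $\mathcal N_n/\log n\to\infty$, then $V$ is absolutely continuous.

(b) For every $\lambda>0$ there is a pair satisfying (M), with $\mathcal N_n\ge\lambda\log n$ for all large $n$, for which $V$ is singular.

(c) If (M) holds and either Lévy measure is infinite, then $Ee^{izV}\to0$ as $|z|\to\infty$.

For example, under (M) it suffices that $k\,\Sigma(2^{-k})\to\infty$ for either process. By (c), non-decay of the characteristic function, which is the method of [LS], cannot prove Theorem 1.

### Perpetuities

Identify the map $g(x)=ax+b$ with $(a,b)\in\mathbb R^2$, equipped with the maximum norm. Let $g_j=(A_j,B_j)$ be i.i.d. with law $\mu$; the two coordinates may be dependent. Assume, for some $\theta>0$,
$$E\log|A|<0,\qquad E\big[|A|^\theta+|A|^{-\theta}+|B|^\theta\big]<\infty,\qquad P(Ax+B=x)<1\ \text{ for all }x.\tag{H}$$
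Let $\rho$ be the law of $X=\sum_{j\ge1}A_1\cdots A_{j-1}B_j$. It is non-atomic and of pure type [AIR]. Define
$$v_k=\sup P\big(2^{-k-1}<|g-g'|\le2^{-k}\big),\qquad N_n=\sum_{k=1}^n v_k,$$
where the supremum is over all couplings in which $g$ and $g'$ both have law $\mu$.

Write $\hat\rho(z)=\int e^{izx}\rho(dx)$. Fix a Schwartz function $\phi$ with $\hat\phi=1$ on $[-1,1]$ and $\hat\phi=0$ off $[-2,2]$. Put $\phi_n(x)=2^n\phi(2^nx)$ and $\psi_n=\phi_n-\phi_{n-1}$.

**Theorem 3.** Under (H) there are $c,C>0$ such that
$$\|\rho*\psi_n\|_{L^1}\le Ce^{-cN_n}\qquad(n\ge1).$$
Hence $\rho$ is absolutely continuous if $N_n/\log n\to\infty$, and $\hat\rho$ vanishes at infinity if $N_n\to\infty$.

Let $\mathcal H^h$ denote Hausdorff measure with gauge $h$.

**Theorem 4.**

(a) Assume (H), and let $\log(1/h(r))/(\log\log(1/r))^2\to\infty$ as $r\to0$. If $\mu$ is not concentrated on an $\mathcal H^h$-null set, then $\rho$ is absolutely continuous. In particular, this holds if $\mu$ is not concentrated on a set of Hausdorff dimension zero.

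(b) For every $c>0$, the conclusion fails for $h(r)=\exp(-c(\log\log(1/r))^2)$.

**Corollary.** Let $\Phi$ be a compact family of contracting similarities of $\mathbb R$ with no common fixed point. If $\dim_H\Phi>0$, or merely $\mathcal H^h(\Phi)>0$ for some $h$ as in (a), then the attractor of $\Phi$ has positive Lebesgue measure.

To see this, apply (a) to a mixture of an $h$-Frostman measure on $\Phi$ and two maps with different fixed points. The resulting $\rho$ lives on the attractor.

Hochman [H] proved that the attractor has dimension one when $\dim_H\Phi>0$. By [H] and the recent solution of the exact overlaps conjecture [O, KK2], this holds for all uncountable $\Phi$. Hochman also asked about positive measure and non-empty interior. Interior is obtained in [CPS] above a fixed positive dimension threshold. The corollary answers the positive-measure question for every positive dimension, though not for every uncountable family.

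### Killing, and no moment assumptions

Let $V_q=\int_0^\tau e^{-\xi_{t-}}d\eta_t$, where $\tau$ is an independent exponential time of rate $q>0$.

**Theorem 5.** Suppose $\nu_\xi(|x|>r)\ge r^{-\alpha}$ for some $\alpha>0$ and all small $r$. Then $V$ is absolutely continuous whenever it converges. Moreover, $V_q$ is absolutely continuous if and only if $\eta$ is not compound Poisson.

### Sources of the methods

The idea of collecting many independent fluctuations at one scale comes from Varjú [Va] and the variance summation method of Kittle and Kogler [KK1]. Here the fluctuations come from adaptively chosen couplings, so no separation hypothesis is needed.

The singular examples combine three ingredients. The first is Erdős-type arithmetic resonance. The second is a theorem of Gundy and Varopoulos [GV]. The third is the higher integrability of self-similar densities, proved for finite systems in [KK3] and extended below to our setting. Theorem 5 uses Bourgain's sum-product theorem.

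Throughout, $c,C$ are positive constants that may change from line to line. Auxiliary notation is local to each proof.

## 2. Proof of Theorem 3

All constants depend only on $\mu$ and $\phi$. Decrease $\theta$ so that $\theta\le1$ and $\gamma:=E|A|^\theta<1$. Put $\Pi_{i,j}=A_{i+1}\cdots A_j$, $\Pi_j=\Pi_{0,j}$, and
$$X_i=\sum_{j>i}\Pi_{i,j-1}B_j,\qquad Z_i=\sum_{j>i}|\Pi_{i,j-1}|(1+|B_j|).$$
Then $1+|X_i|\le Z_i$ and $EZ_0^\theta<\infty$.

Let $T_0=0$ and $T_i=\min\{j>T_{i-1}:|\Pi_{T_{i-1},j}|\le1/2\}$. Put $s_i=-\log_2|\Pi_{T_i}|$. The increments $\Delta_i=s_i-s_{i-1}\ge1$ are i.i.d. Since $P(T_1>j)\le2^\theta\gamma^j$, we have
$$P(\Delta_1>1+x)\le ET_1\cdot P(|A|<2^{-x})\le C2^{-\theta x}.$$
Fix $\lambda>0$ with $C_1:=Ee^{2\lambda\Delta_1}<\infty$.

Fix $n$ and write $N=N_n$. We shall prove $\|\rho*\psi_{n-n_0}\|_1\le Ce^{-cN}$ for a constant $n_0\ge0$. This suffices because $N_n\ge N_{n-n_0}$. We may assume that $N$ is large.

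### Step 1. Two coupled sequences

For each integer $k\in[N/2,n]$, take an exchangeable coupling that realises at least $v_k/2$. Replace $g'$ by $g$ outside the symmetric event
$$2^{-k-1}<|g-g'|\le2^{-k},\qquad |A|,|A'|\ge2^{-k/2}.$$
Both marginals remain $\mu$. Call this coupling $\pi_{n-k}$. For all other integers $\ell$, let $\pi_\ell$ be the diagonal coupling.

Put $w_\ell=\pi_\ell(g\ne g')$ and $W=\sum_\ell w_\ell$. For the above $k$ we have $w_{n-k}\ge v_k/2-C2^{-\theta k/2}$. Therefore
$$N/8\le W\le N.$$

Let $L$ be a positive integer, to be fixed in Step 2. We generate pairs $(g_j,g_j')$ successively, with natural filtration $(\mathcal F_j)$. The quantities $\Pi,X,Z,T_i,s_i$ always refer to the unprimed sequence.

At step $j=T_i+1$, draw the pair from $\pi_{\ell(i)}$, where $\ell(i)$ is the least maximiser of $w_\ell$ among the $L$ integers in $[s_i,s_i+L)$. At all other steps use the diagonal coupling.

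Given $\mathcal F_{j-1}$, each of $g_j$ and $g_j'$ has law $\mu$. This has two consequences.

- After any finite stopping time, the $g_j$ are i.i.d. and independent of the past.
- For $\varepsilon\in\{0,1\}^{\mathbb N}$, let $g_j^\varepsilon=g_j'$ if $\varepsilon_j=1$ and $g_j^\varepsilon=g_j$ otherwise. For each fixed $\varepsilon$ this sequence is i.i.d. with law $\mu$. So its perpetuity $X^\varepsilon$ has law $\rho$.

Call $j$ a *switch* if $g_j\ne g_j'$. Since $s_i\ge i$, there are no switches after $T_n$. At a switch,
$$2^{-n-1}\le|\Pi_{j-1}|\,|g_j'-g_j|\le2^{L-n}.\tag{1}$$
Each $\ell$ is chosen at most $L$ times, so
$$\sum_j\big(|A_j'/A_j-1|+|B_j'-B_j|\big)\le2L\sum_{k\ge N/2}2^{-k/2}=:\delta\le C2^{-N/4}.\tag{2}$$

### Step 2. There are many switches

The weight skipped by the $i$th renewal is
$$M_i=\sum_{s_{i-1}+L\le\ell<s_i}w_\ell\le\Delta_i.$$
Using $e^x\le1+xe^x$ and $E[e^{\lambda\Delta_1};\Delta_1>y]\le C_1e^{-\lambda y}$, we get
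$$E[e^{\lambda M_i}\mid\mathcal F_{T_{i-1}}]\le e^{\lambda b_i},\qquad b_i=C_1\sum_{\ell\ge s_{i-1}+L}w_\ell e^{-\lambda(\ell-s_{i-1})}.$$
The $s_i$ are $1$-separated, so $\sum_i b_i\le C_1We^{-\lambda L}/(1-e^{-\lambda})$. Fix $L$ so that this is at most $W/4$. The supermartingale $\exp(\lambda\sum_{i\le t}(M_i-b_i))$ then gives
$$P\Big(\sum_iM_i\ge W/2\Big)\le e^{-\lambda W/4}.$$

Every $\ell\ge0$ that is not skipped lies in some $[s_i,s_i+L)$. Outside the last event we therefore have $\sum_iw_{\ell(i)}\ge W/(2L)$.

The sum $\sum_i w_{\ell(i)}$ is the sum of the conditional probabilities of a switch. A Bernoulli variable $I$ of mean $p$ satisfies $Ee^{-I}\le e^{-p/2}$. Hence the number $F$ of switches satisfies $E\exp(\frac12\sum_iw_{\ell(i)}-F)\le1$. It follows that
$$P\big(F<W/(8L)\big)\le e^{-\lambda W/4}+e^{-W/(8L)}.\tag{3}$$

### Step 3. Many switches move $X$ by about $2^{-n}$

We choose a large constant $Q$ and then a large integer $D$ below. Put $m=\lfloor W/(8LD)\rfloor$.

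Mark all switches and all steps after $T_n$. For $1\le i\le m$, let $\sigma_i$ be the $(iD)$th marked step, and put $\sigma_{m+1}=\infty$. These are stopping times with gaps at least $D$. Outside the event in (3), all of $\sigma_1,\dots,\sigma_m$ are switches.

Let $h_i$ be the affine function $(g'_{\sigma_i}-g_{\sigma_i})/|g'_{\sigma_i}-g_{\sigma_i}|$. If $\sigma_i$ is not a switch, put $h_i\equiv1$.

Let $Y_i$ and $U_i$ be the parts of the series $X_{\sigma_i}$ and $Z_{\sigma_i}$ with $j\le\sigma_{i+1}$. Put $P_i=|\Pi_{\sigma_i,\sigma_{i+1}}|$, with $P_m=0$, and
$$R_i=Z_{\sigma_i}-U_i=\sum_{i<t\le m}P_i\cdots P_{t-1}U_t.$$
Then $|X_{\sigma_i}-Y_i|\le R_i$ and $P_i\le R_i$. Also,
$$E[U_i^\theta\mid\mathcal F_{\sigma_i}]\le EZ_0^\theta,\qquad E[R_i^\theta\mid\mathcal F_{\sigma_i}]\le\gamma^DEZ_0^\theta.\tag{4}$$
Since $X_{\sigma_i}$ has law $\rho$ and is independent of $\mathcal F_{\sigma_i}$,
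$$P\big(|h_i(Y_i)|<2/Q\mid\mathcal F_{\sigma_i}\big)\le\sup_{|h|=1}\rho\{x:|h(x)|<3/Q\}+Q^\theta\gamma^DEZ_0^\theta.\tag{5}$$

The supremum tends to $0$ as $Q\to\infty$, because $\rho$ is non-atomic. Indeed, if the slope of $h$ has modulus at least $Q^{-1/2}$, the set is an interval of length at most $6Q^{-1/2}$. Otherwise, for large $Q$, it lies in $\{|x|\ge Q^{1/2}/2\}$.

Put $\kappa=1/(15Q^2)$ and define the $\mathcal F_{\sigma_{i+1}}$-measurable variable
$$\zeta_i=\log^+(U_i/Q)+\log^+(P_i/\kappa)+2\cdot\mathbf 1\{|h_i(Y_i)|<2/Q\}.$$
By (4) and (5), we can choose $Q$ and then $D$ so that each of the three summands $\zeta$ satisfies $E[e^{\theta\zeta}\mid\mathcal F_{\sigma_i}]\le e^{\theta/12}$. Hölder's inequality gives $E[e^{\theta\zeta_i/3}\mid\mathcal F_{\sigma_i}]\le e^{\theta/12}$. Thus
$$P\Big(\sum_{i\le m}\zeta_i\ge m/2\Big)\le e^{-\theta m/12}.\tag{6}$$

Call $i$ *good* if $\zeta_i+\dots+\zeta_t\le t-i+1$ for all $t\in[i,m]$. Working from left to right, we can cover the other indices by disjoint intervals on each of which the sum of the $\zeta$'s exceeds the length. So at most $\sum\zeta_i$ indices are not good.

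For good $i$ we have $|h_i(Y_i)|\ge2/Q$, and
$$P_i\cdots P_{t-1}U_t\le eQ(e\kappa)^{t-i}\qquad(i\le t\le m).$$
Hence $R_i\le1/Q$, and
$$1/Q\le|h_i(X_{\sigma_i})|\le Z_{\sigma_i}\le4Q.$$

Let $J=\{\sigma_i:i\text{ good}\}$ and $d_j=\Pi_{j-1}(g_j'-g_j)(X_j)$. By (1), (3) and (6), there is an event $\Omega$ with $P(\Omega^c)\le Ce^{-cN}$ on which
$$m/2\le|J|\le m,\qquad Z_j\le4Q,\qquad c2^{-n}\le|d_j|\le C2^{-n}\quad(j\in J).\tag{7}$$

### Step 4. Linearisation

Work on $\Omega$. For any $\varepsilon$, changing $\varepsilon_j$ from $0$ to $1$ changes $X^\varepsilon$ by exactly
$$\Pi^\varepsilon_{j-1}(g_j'-g_j)(X_j^\varepsilon).$$
By (2), all ratios $\Pi^\varepsilon_{i,j}/\Pi_{i,j}$ equal $1+O(\delta)$, and $|X_j^\varepsilon-X_j|\le C\delta Z_j$. For $j\in J$, the change is therefore $d_j+O(\delta2^{-n})$, by (1) and (7).

Changing the coordinates in $J$ one at a time gives
$$X^\varepsilon=x_*+\sum_{j\in J}\varepsilon_jd_j+O(m\delta2^{-n}),\tag{8}$$
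where $x_*$ does not depend on $(\varepsilon_j)_{j\in J}$.

### Step 5. Smoothing

Now let the $\varepsilon_j$ be fair coins, independent of each other and of all the pairs. Then $X^\varepsilon$ still has law $\rho$. Choose $n_0$ so that, with $k=n-n_0$, (7) gives $c\le2^k|d_j|\le1$.

Condition on all the pairs and on $(\varepsilon_j)_{j\notin J}$. On $\Omega$, let $\beta$ be the conditional law of $2^k\sum_{j\in J}\varepsilon_jd_j$. Its Fourier transform is a product of $|J|$ factors, of moduli $|\cos(2^kd_jz/2)|$ and with derivatives bounded by $1$.

The function $\hat\psi_0$ is supported in $1/2\le|z|\le2$. There each factor has modulus at most $e^{-c}$, so $|\hat\beta|+|\hat\beta'|\le Cme^{-cm}$. The inequality $\|f\|_1\le C(\|\hat f\|_2+\|\hat f'\|_2)$ now gives
$$\|\beta*\psi_0\|_1\le Cme^{-cm}.$$

We also have $\|\psi_k(\cdot-x)-\psi_k(\cdot-y)\|_1\le C2^k|x-y|$. Since $\rho*\psi_k=E\psi_k(\cdot-X^\varepsilon)$, (8) yields
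$$\|\rho*\psi_k\|_1\le C\big(P(\Omega^c)+m\delta+me^{-cm}\big)\le Ce^{-cN}.$$

If $N_n/\log n\to\infty$, these norms are summable. Then $\rho*\phi_n$ converges in $L^1$, and its limit is a density of $\rho$. Finally, $\hat\psi_k+\hat\psi_{k+1}=1$ on $2^k\le|z|\le2^{k+1}$, so $|\hat\rho(z)|\le Ce^{-cN_k}$ there. ∎

## 3. Proofs of the density criteria

### Theorem 2(a) and (c)

The variable $V$ is the perpetuity generated by
$$(A,B)=\Big(e^{-\xi_1},\int_0^1e^{-\xi_{t-}}d\eta_t\Big).$$
Take $\theta\le1$. Treating the small and large jumps of $\eta$ separately gives $E[|B|^\theta\mid\xi]\le C\sup_{t\le1}e^{-\theta\xi_t}$. The right side is integrable by (M) [S, Thm 25.18]. In both (a) and (c), $V$ has no atoms, so there is no common fixed point. Thus (H) holds.

We claim that
$$\mathcal N_n\le C(N_n+1).\tag{9}$$
With Theorem 3, this proves (a). It also proves (c), since
$$u_k\ge\min\big\{1,\tfrac14(\nu_\xi+\nu_\eta)(2^{-k-1}<|x|\le2^{-k})\big\},$$
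so an infinite Lévy measure forces $\mathcal N_n\to\infty$.

To prove (9), fix $k\ge1$ and put $r=2^{-k}$ and $s=u_kr^2/2$. One of $\xi,\eta$ has an independent summand $M$ that is a centred Lévy process with jumps bounded by $r$ and $EM_1^2=s$: take a suitable fraction of its Gaussian variance and of its small-jump measure. Replacing $M$ by an independent copy $M'$ gives a coupling $(g,g')$.

Condition on neither process having a jump larger than $1$ in modulus during $[0,1]$. This event has positive probability independent of $k$, and conditioning just deletes those jumps. We show that, under this conditioning,
$$E|g-g'|^2\ge cs,\qquad E|g-g'|^4\le Csr^2.\tag{10}$$

If $M$ is part of $\eta$, then $A=A'$ and $B-B'=\int_0^1e^{-\xi_{t-}}d(M-M')_t$. Computing cumulants given $\xi$ shows that the second moment is comparable to $s$ and the fourth is at most $C(s^2+sr^2)$. This gives (10).

If $M$ is part of $\xi$, write $\xi=\xi^0+M$ and $K(u)=\log Ee^{uM_1}$. On $[-4,4]$,
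$$0\le K\le Cs,\quad|K'|\le Cs,\quad cs\le K''\le Cs,\quad|K'''|\le Csr,\quad|K''''|\le Csr^2.$$
In particular, $Ee^{u\xi^0_t}$ is bounded above and below for $|u|\le4$ and $t\le1$. Moreover,
$$\operatorname{Var}(e^{-M_1})\ge K(-2)-2K(-1)\ge cs.$$
The quantity $E(e^{-M_t}-1)^4$ is a fourth difference of $u\mapsto e^{tK(u)}$, so it is at most $Csr^2$.

Thus $H_t=e^{-\xi^0_t}(e^{-M_t}-e^{-M_t'})$ satisfies $EH_1^2\ge cs$ and $\sup_{t\le1}EH_t^4\le Csr^2$. Now $A-A'=H_1$ and $B-B'=\int_0^1H_{t-}d\eta_t$. Since $\eta$ has bounded jumps, the fourth moment of the latter is at most $C\sup_{t\le1}EH_t^4$. This gives (10) again.

By (10), there is a constant $k_0$ with $E[|g-g'|^2;|g-g'|\le2^{k_0}r]\ge cs$. Removing the conditioning only changes $c$. Hence
$$u_k\le C\sum_{j\ge k-k_0}4^{k-j}v_j.$$
Summing over $k\le n$ and using $v_j\le1$ proves (9). ∎

### Theorem 4(a)

Let $\mathcal P_k$, $k\ge0$, be square grids in $\mathbb R^2$ of side $2^{-k}$, with independent uniform shifts. Put $\mathcal Q_k=\mathcal P_0\vee\dots\vee\mathcal P_k$. Let $H$ denote Shannon entropy with respect to $\mu$. The moment assumption gives $H(\mathcal Q_0)\le C$.

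Given $\mathcal Q_k$, choose a cell according to $\mu$. Then choose $g,g'$ independently from $\mu$ conditioned on that cell. This is a coupling with $|g-g'|\le2^{-k}$, and it is independent of $\mathcal P_{k+1}$. The probability $p_k$ that $\mathcal P_{k+1}$ separates the two points therefore satisfies
$$p_k\le2^{k+2}E|g-g'|\le4\sum_{j\ge k}2^{k-j}v_j.$$
So $\sum_{k<n}p_k\le C(N_n+1)$.

Each cell of $\mathcal Q_k$ splits into at most nine cells of $\mathcal Q_{k+1}$. Apply Fano's inequality, using the subcell of $g'$ as a conditionally independent guess for the subcell of $g$. This gives
$$EH(\mathcal Q_{k+1}\mid\mathcal Q_k)\le p_k\log(8e/p_k)\le p_k\log(8n)+1/n.$$
Hence $EH(\mathcal Q_n)\le C(N_n+1)\log n$ for $n\ge2$.

Suppose $\rho$ is not absolutely continuous. By Theorem 3, $N_n\le C\log n$ for infinitely many $n$. For each such $n$, some realisation of $\mathcal Q_n$ has entropy at most $C\log^2n$. By Markov's inequality, for every $i$ at most $\exp(2^iC\log^2n)$ of its cells carry mass at least $1-2^{-i}$.

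Choose such an $n=n_i\ge i$ so large that
$$\exp(2^iC\log^2n_i)\,h(2^{-n_i})\le2^{-i},$$
and let $E_i$ be the union of these cells. Then $\limsup E_i$ has full $\mu$-measure and is $\mathcal H^h$-null. ∎

## 4. A test for singularity

Let $\Lambda=\{2^a3^b:a,b\in\mathbb N_0\}$.

**Proposition 6.** Let $X$ be a real random variable with $EX^2<\infty$. Suppose there is $b>1$ such that, for every $r\in(0,1]$,
$$X\overset d=B_r+A_rX',\qquad r/b\le A_r\le r,$$
where $X'$ is a copy of $X$ independent of $(A_r,B_r)$. If $X$ is absolutely continuous, then
$$\sum_{m\in\Lambda}|Ee^{2\pi imX}|^2<\infty.$$

*Proof.* Let $f$ be the $1$-periodisation of the density of $X$. We first show that $f\in L^p[0,1]$ for some $p>1$. Put
$$\omega(u)=\sup_{|E|\le u}P(X\in E),$$
which tends to $0$ as $u\to0$.

Let $I$ be an interval of length $r\le1$. Suppose that $f$ has average at most $t$ on every interval containing $I$. We claim that, for Borel $E\subset I$,
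$$\int_Ef\le Ctr\sqrt{\omega(b|E|/r)}.\tag{11}$$

Let $I_s$ be the closed $sr$-neighbourhood of $I$, and put $\beta(\cdot)=\sum_{n\in\mathbb Z}P(B_r+n\in\cdot)$. Choose $K$ with $P(|X|\le K)\ge1/2$. For $s\ge1$,
$$\beta(I_s)\le2\int_{I_{s+K}}f\le Ctrs.$$
Given $(A_r,B_r)$, the probability that $B_r+n+A_rX'\in E$ is at most $\omega_0:=\omega(b|E|/r)$. If $B_r+n\notin I_s$, it is also at most $Cs^{-2}$. Therefore
$$\int_Ef\le\omega_0\beta(I_s)+C\sum_{i\ge0}(2^is)^{-2}\beta(I_{2^{i+1}s})\le Ctr(\omega_0s+s^{-1}).$$
Taking $s=\omega_0^{-1/2}$ proves (11).

Let $f^*$ be the uncentred maximal function of $f$, and put $G(t)=\int_0^1f\,\mathbf 1_{\{f>t\}}$. For large $t$, the maximal inequality gives
$$|\{f^*>t\}\cap[0,1]|\le CG(t/2)/t<1.$$
So each component $I$ of the open set $\{f^*>t\}$ has length less than $1$. Its endpoints lie outside that set, so $I$ satisfies the hypothesis of (11).

For $Q>1$, these components cover $\{f>Qt\}$ up to a null set, and $|I\cap\{f>Qt\}|\le|I|/Q$. Summing (11) over the components modulo $1$ gives
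$$G(Qt)\le C\sqrt{\omega(b/Q)}\;G(t/2).$$
Choose $Q$ so that the factor is at most $1/2$. Iteration gives $G(t)=O(t^{-c})$. Hence $f\in L^p[0,1]$ for some $p\in(1,2)$.

By Gundy and Varopoulos [GV] (see also [FQQ]), for every finite $p'\ge2$ there is $C_{p'}$ such that all trigonometric polynomials $T$ with frequencies in $\Lambda$ satisfy $\|T\|_{p'}\le C_{p'}\|T\|_2$. Take $p'$ conjugate to $p$, and let $T$ be the part of the Fourier series of $f$ over a finite subset of $\Lambda$. Then
$$\|T\|_2^2=\int_0^1f\,\overline T\le C_{p'}\|f\|_p\|T\|_2.$$
So $\|T\|_2$ is bounded independently of the subset. ∎

Proposition 6 applies to $V$ whenever $\xi$ is a non-zero subordinator with bounded jumps and $\eta$ is centred and square integrable. The decomposition comes from stopping when $\xi$ first reaches or passes $\log(1/r)$. By the law of pure types, divergence of the series then makes $V$ continuous singular.

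## 5. The singular examples

Let $\xi$ be a non-zero subordinator, and let $\eta$ be symmetric and pure-jump, with bounded jumps. Conditioning on $\xi$ gives
$$\varphi(x):=Ee^{2\pi ixV}=E\exp\Big(-\int_0^\infty\Psi(xe^{-\xi_t})\,dt\Big),\tag{12}$$
where $\Psi(x)=\int(1-\cos2\pi xy)\,\nu_\eta(dy)$. Since $0\le\Psi(x)\le Cx^2$, we have $\varphi(x)>0$ for all $x$.

### Proof of Theorem 1

For $w\in\mathbb Z^2$ put $\ell(w)=w_1\log2+w_2\log3$. Call a pair of compound Poisson processes *admissible* if the following hold.

- The measure $\nu_\eta$ is symmetric and supported on finitely many points $\pm6^{-k}$, $k\ge0$.
- The measure $\nu_\xi$ is a finite sum $\sum_wr_w\delta_{\ell(w)}$, with $r_w>0$ and $0<\ell(w)\le\log3$. The vectors $(1,0)$ and $(0,1)$ both occur.
- We have $\sum_wr_w(w_1-w_2)=0$.

**Lemma 7.** For every admissible pair, $\sum_{m\in\Lambda}\varphi(m)^2=\infty$.

*Proof.* Choose a power $d$ of $6$ such that $\Psi$ vanishes on $d\mathbb Z$. After $j$ jumps, $\xi$ equals $\ell(W_j)$, where $(W_j)$ is a random walk on $\mathbb Z^2$. The two coordinates of its mean step are equal and positive.

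The walk stays in $\mathbb N_0^2$ forever with some probability $p>0$. This follows from the law of large numbers, since the walk can first move far along the diagonal by steps $(1,0)$ and $(0,1)$.

Fix $w\in\mathbb N_0^2$ and put $m_w=de^{\ell(w)}\in\Lambda$. Consider the events
$$E_j=\{W_j=w,\ \ w-W_i\in\mathbb N_0^2\text{ for all }i\le j\}.$$
They are disjoint, because $\ell(W_j)$ is strictly increasing. On $E_j$ we have $m_we^{-\xi_t}\in d\mathbb Z$ up to the $j$th jump, at which time it equals $d$.

Apply the strong Markov property in (12), and then reverse the order of the first $j$ steps. This gives
$$\varphi(m_w)\ge\varphi(d)\sum_jP(E_j)=\varphi(d)\sum_jP\big(W_j=w,\ W_i\in\mathbb N_0^2\text{ for all }i\le j\big).$$

Let
$$D_n=\{w\in\mathbb N_0^2:\ \ell(w)\le n\log3,\ |w_1-w_2|\le K\sqrt n\}.$$
By Chebyshev's inequality, we can fix $K$ so that, for all $j\le n$, the coordinates of $W_j$ differ by more than $K\sqrt n$ with probability at most $p/2$. Then
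$$\sum_{w\in D_n}\varphi(m_w)\ge\varphi(d)\,np/2.$$
Since $|D_n|\le Cn^{3/2}$, Cauchy–Schwarz gives $\sum_{w\in D_n}\varphi(m_w)^2\ge c\sqrt n$. ∎

We now build $\xi=\sum_{J\ge0}\xi^{(J)}$ and $\eta=\sum_{J\ge0}\eta^{(J)}$ from independent compound Poisson processes. Start with the Lévy measures $\delta_{\log2}+\delta_{\log3}$ for $\xi^{(0)}$ and $\delta_1+\delta_{-1}$ for $\eta^{(0)}$. Put $a_0=1$. The numbers $0<a_J\le a_{J-1}/2$ will be chosen inductively.

For $J\ge1$, let $\eta^{(J)}$ have symmetric jumps $\pm6^{-k}$ with $6^{-k}\le a_J^J$. Choose the rate so that $\int x^2\nu_{\eta^{(J)}}(dx)=a_J$.

Since $\log2/\log3$ is irrational, there are $w,w'\in\mathbb Z^2$ with
$$0<\ell(w),\ell(w')\le a_J^J,\qquad w_1-w_2>0>w_1'-w_2'.$$
Let $\xi^{(J)}$ have jumps $\ell(w)$ and $\ell(w')$, at the positive rates $r,r'$ determined by
$$r(w_1-w_2)+r'(w_1'-w_2')=0,\qquad r\ell(w)+r'\ell(w')=a_J.$$

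The partial sums $(\xi^{\le J},\eta^{\le J})$ are admissible. Let $V_J$ and $\varphi_J$ be their exponential functional and its transform. The full sums converge to a driftless subordinator and a symmetric square-integrable Lévy process, both with bounded jumps.

Write $\xi'=\xi-\xi^{\le J}$ and $\eta'=\eta-\eta^{\le J}$. Then
$$V-V_J=\int_0^\infty e^{-\xi_{t-}}d\eta'_t+\int_0^\infty e^{-\xi^{\le J}_{t-}}\big(e^{-\xi'_{t-}}-1\big)\,d\eta^{\le J}_t.$$
The Itô isometry and the bound $(1-e^{-x})^2\le x$ give
$$E(V-V_J)^2\le Ca_{J+1}\int_0^\infty(1+t)\,Ee^{-2\xi^{(0)}_t}dt.$$
So $|\varphi(m)-\varphi_J(m)|\le Cm\sqrt{a_{J+1}}$, with an absolute constant $C$, whatever the later choices are.

After stage $J$, Lemma 7 provides a finite set $\Lambda_J\subset\Lambda$ with $\sum_{\Lambda_J}\varphi_J(m)^2\ge J+1$. Choose $a_{J+1}$ so small that the last estimate guarantees $\sum_{\Lambda_J}\varphi(m)^2\ge J$. Then $\sum_\Lambda\varphi(m)^2=\infty$, and $V$ is continuous singular by Proposition 6.

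By construction,
$$\int x^{1-1/J}\nu_{\xi^{(J)}}(dx)\ge1,\qquad\int|x|^{2-1/J}\nu_{\eta^{(J)}}(dx)\ge1.$$
This gives the stated divergences, and in particular both Lévy measures are infinite. To keep one of them finite, omit its summands with $J\ge1$. ∎

### Proof of Theorem 2(b)

Let $\nu_\eta=\sum_{k\ge1}\frac\lambda k(\delta_{2^{-k}}+\delta_{-2^{-k}})$. Then $\Sigma_\eta(2^{-k})\ge2\lambda/k$, so $\mathcal N_n\ge\lambda\log n$ for large $n$. For $j\ge1$,
$$\Psi(2^j)\le\frac{2\lambda}j\sum_{i\ge1}\big(1-\cos(2\pi2^{-i})\big)\le\frac{8\lambda}j.\tag{13}$$
Let $\xi$ be $\log2$ times a Poisson process of rate $16\lambda$. By (12) and Jensen's inequality,
$$\varphi(2^n)\ge\exp\Big(-\frac1{16\lambda}\sum_{j=-\infty}^n\Psi(2^j)\Big)\ge cn^{-1/2}.$$
The squares are not summable, so $V$ is singular by Proposition 6. ∎

### Proof of Theorem 4(b)

Take an integer $\lambda>2c$, where $c$ is the constant in $h$. Let $A=2^{-16\lambda}$ and $B=\sum_{k>4\lambda}\beta_k2^{-k}$, where the $\beta_k$ are independent Bernoulli variables with means $p_k=\lambda/k$. Then (H) holds.

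The dyadic interval of length $2^{-n}$ containing $B$ has mass at most $\exp(-\sum_{4\lambda<k\le n}\beta_k\log(k/\lambda))$ under the law of $B$. By Kolmogorov's strong law, the sum is almost surely asymptotic to $\frac\lambda2\log^2n$. So the mass is eventually at most $h(2^{-n})$. By the mass distribution principle, $\mu$ vanishes on all $\mathcal H^h$-null sets.

Keep the function $\Psi$ of (13). Using $1-y\ge e^{-2y}$ on $[0,3/4]$, we have
$$|Ee^{2\pi ixB}|^2=\prod_k\big(1-2p_k(1-p_k)(1-\cos(2\pi x2^{-k}))\big)\ge e^{-2\Psi(x)}.$$
By (13),
$$\big|E\exp(2\pi i\,2^{16\lambda n}X)\big|\ge\exp\Big(-\sum_{j=-\infty}^n\Psi(2^{16\lambda j})\Big)\ge c'n^{-1/2}.$$
Proposition 6 applies with $b=2^{16\lambda}$, and shows that $X$ is singular. ∎

## 6. Proof of Theorem 5

We use two known results.

- **Bourgain's theorem** ([B]; see [OSS, Thm 1.1]). For each $\beta>0$ there are $\epsilon\in(0,1)$ and $k\in\mathbb N$ such that the following holds for all large $|w|$. Let $Y_1,\dots,Y_k$ be i.i.d. in $[1/2,1]$, with $\sup_xP(|Y_1-x|\le r)<r^\beta$ for $0<r\le|w|^{-\epsilon}$. Then $|Ee^{iwY_1\cdots Y_k}|\le|w|^{-\epsilon}$.
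- **The concentration inequality for infinitely divisible laws** [P, Ch. III]. We have $\sup_xP(|\xi_s-x|\le r)\le C\,(s\,\nu_\xi(|y|>r))^{-1/2}$.

Assume $\alpha\le1$ and take $\beta=\alpha/5$. Fix $t,K>0$. For large $|z|$ put $s=|z|^{-\alpha\epsilon/4}$ and $h=ks$.

For $r\le|z|^{-\epsilon/2}$, the concentration bound is at most $Cr^{\alpha/4}$. Also $P(|\xi_s|>1/4)\le Cs$. Apply Bourgain's theorem to $\frac34e^{-\xi_s}$ conditioned on $|\xi_s|\le1/4$. This gives
$$\big|E\exp(iwe^{-\xi_h})\big|\le Cs\qquad\text{whenever }e^{-K}\le|w/z|\le e^K.\tag{14}$$

For $u\in[0,h)$ and $j\ge1$, put
$$D_j(u)=\mathbf 1\{|\xi_{u+(j-1)h}|\le K\}\exp(ize^{-\xi_{u+jh}}).$$
By (14), $D_j(u)$ has conditional mean $O(s)$ given the path up to time $u+(j-1)h$. Burkholder's inequality therefore bounds the $L^p$ norm of $\sum_{1\le j\le t/h}D_j(u)$ by $C_ps^{-1/2}$, for each $p\ge2$.

Let $F(z)=\frac1t\int_0^t\exp(ize^{-\xi_u})\,du$. Integrating the last bound over $u\in[0,h)$, with a boundary error $O(h)$, gives
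$$E\Big[|F(z)|^p;\ \sup_{u\le t}|\xi_u|\le K\Big]\le C|z|^{-p\alpha\epsilon/8}.$$
Fix an integer $p>8/(\alpha\epsilon)$; it does not depend on $t$ or $K$. Integrating over $z$ and letting $K\to\infty$ shows that $F\in L^p(\mathbb R)$ almost surely.

Now consider the jumps of $\eta$ of modulus greater than $\delta$ during $[0,t]$. Condition on their unordered sizes $b_1,\dots,b_m$, on the rest of $\eta$, and on $\xi$. Their times are then independent and uniform on $[0,t]$.

The conditional characteristic function of $\int_0^te^{-\xi_{u-}}d\eta_u$ has modulus $\prod_i|F(b_iz)|$. The same is true for $V$ when it converges. By Hölder's inequality, this product is integrable if $m\ge p$. Hence the singular part of either law has mass at most $P(m<p)$.

If $\nu_\eta\ne0$, fix a small $\delta$ and let $t\to\infty$. This shows that $V$ is absolutely continuous.

If $\nu_\eta$ is infinite, let $\delta\to0$ for each fixed $t$, and then integrate over $t=\tau$. This shows that $V_q$ is absolutely continuous.

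If $\eta$ is compound Poisson, $V_q$ has an atom at $0$. In all remaining cases, $\eta$ has a Gaussian part or has finite variation with non-zero drift. Absolute continuity of $V$ and $V_q$ in those cases is proved in [BLRR, §5]. ∎
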